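\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\cc{{\mathfrak c}}
\def\eps{{\varepsilon}}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\ord{\operatorname{ord}}
\def\re{\operatorname{Re}}

\begin{document}

\title[Rigidity of the commutation property of the PSWFs]
{Rigidity of the commutation property\\
of prolate spheroidal wave functions\\
with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theory of prolate spheroidal wave functions (PSWFs) rests on the fact that,
on an interval or a ball, space-frequency limiting commutes with a differential operator.
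We determine the smooth domains on which this happens.
Let $A, B\subset\RR^d$ be bounded domains with $C^2$ boundaries.
If the operator that limits to $A$ in space and to $B$ in frequency commutes with an elliptic differential operator
of any order, then $A$ is an ellipsoid.
It commutes with a real elliptic operator of second order if and only if both $A$ and $B$ are ellipsoids,
and no relation between the two ellipsoids is required.
The rigidity persists in the presence of Jacobi-type weights.
As an application we show that ellipsoids are the only $C^2$ domains whose orthogonal polynomials
are eigenfunctions of a symmetric elliptic operator of any order.
Smoothness cannot be dropped: the unit balls of the operator norm on matrices carry PSWFs as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The prolate spheroidal wave functions (PSWFs) are the common eigenfunctions on $[-1,1]$ of
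\begin{equation}\label{classical}
L_\cc f(x):=-\big[(1-x^2)f'(x)\big]'+\cc^2x^2f(x)
\quad\hbox{and}\quad
Q_\cc f(x):=\int_{-1}^1\frac{\sin \cc(x-y)}{\pi(x-y)}f(y)dy .
\end{equation}
They are of interest because of $Q_\cc$, which describes how well a band-limited function can be concentrated on an interval.
They are tractable because of $L_\cc$.
Slepian and Pollak \cite{SP} exploited the fact that these two operators commute,
and Slepian \cite{Slep-1} extended the commutation to the ball in $\RR^d$.
Bonami, Kerkyacharian and Petrushev \cite{BKP} treat $L_\cc$ as a perturbation of the Legendre operator.
In this way they obtain Gaussian bounds for its heat kernel, on the interval and on the ball,
and develop the associated function spaces.

The concentration problem makes sense for any two bounded sets in $\RR^d$,
and in applications these sets are rarely balls.
Slepian \cite{Slep-2} regarded the commutation as a lucky accident.
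Our purpose is to find out on which domains the accident occurs.

\subsection{Space-frequency limiting and commuting operators}\label{subsec:setting}

Let $A,B\subset\RR^d$, $d\ge2$, be nonempty bounded open sets.
The operator of limiting to $A$ in space and to $B$ in frequency is
\begin{equation}\label{def-S0}
S_{A,B}f(x):=\frac1{(2\pi)^d}\int_B\int_A e^{i(x-y)\cdot\xi}f(y)\,dy\,d\xi,\quad x\in A.
\end{equation}
Consider a differential operator $D=\sum_{|\alpha|\le r}a_\alpha(x)\partial^\alpha$ of order $r$
with complex coefficients $a_\alpha\in C(\overline A)$.
Its principal symbol is $\sigma(x,\xi):=\sum_{|\alpha|=r}a_\alpha(x)\xi^\alpha$.
We call $D$ {\em elliptic} if $r\ge1$ and $\sigma(x,\xi)\ne0$ for $x\in A$, $\xi\in\RR^d\setminus\{0\}$.
The symbol may degenerate on $\partial A$, as it does in \eqref{classical}.

We say that $D$ {\em commutes} with $S=S_{A,B}$ if
\begin{equation}\label{commute}
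DSf=SDf\quad\hbox{on $A$},\quad \forall f\in C^\infty(\RR^d).
\end{equation}
This is equivalent to the requirement that $D$ map each eigenspace of $S$ into itself (Lemma~\ref{lem:eigen}).
Thus no choice of boundary conditions is hidden in \eqref{commute}.

By a {\em $C^2$ domain} we mean a nonempty bounded open set that lies, locally, on one side of the graph of a $C^2$ function.
It need not be convex or connected.
Ellipsoids are open and solid, and may have any center.

\begin{thm}\label{thm:main}
For $C^2$ domains $A,B\subset\RR^d$ the following are equivalent:

$(a)$ $A$ and $B$ are ellipsoids.

$(b)$ $S_{A,B}$ commutes with an elliptic operator of second order with real principal symbol.

$(c)$ Each of $S_{A,B}$ and $S_{B,A}$ commutes with an elliptic operator of some order.
\end{thm}

In dimension one, the convolution operators on an interval that commute with a second order operator
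were studied by Morrison \cite{Mor}; see also \cite{GH}.
Commuting operators of higher order do occur for other kernels, and are produced by the theory of bispectrality \cite{CY}.
This is why it is important to leave the order free.
In several variables, examples and counterexamples were given by Gr\"unbaum \cite{Gr}
and by Brander and DeFacio \cite{BD}; see also the discussion in \cite{SW}.
The eigenvalues of $S_{A,B}$ on general domains have recently been estimated by methods that need no differential operator
\cite{HIM, KD}.
To our knowledge, no classification of the domains was known, even for second order operators.

\subsection{Rigidity}\label{subsec:rigidity}

In order to cover the generalized PSWFs on the ball considered in \cite{BKP, ZLWZ}, we allow weights.
A weight $\omega$ on a $C^2$ domain $A$ is called {\em admissible} if
$$
\omega(x)=\dist(x,\partial A)^\gamma\,\omega^*(x),\quad x\in A,
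$$
where $\gamma>-1$ and $\omega^*$ is positive and continuous on $\overline A$.
Weights are extended by zero to $\RR^d$.
Given weights $\omega_A$ on $A$ and $\omega_B$ on $B$, we set
\begin{equation}\label{def-S}
Sf(x):=\int_A k(x-y)f(y)\omega_A(y)dy,
\quad
k(z):=\frac1{(2\pi)^d}\int_Be^{iz\cdot\xi}\omega_B(\xi)d\xi .
\end{equation}
Commutation is again defined by \eqref{commute}. Our principal result is the following.

\begin{thm}\label{thm:rigid}
Let $A,B$ be $C^2$ domains with admissible weights, and assume that $S$ commutes with an elliptic operator $D$ of order $r$.

$(a)$ Then $A$ is an ellipsoid.

$(b)$ If $r=2$ and the principal symbol of $D$ is real, then $B$ is an ellipsoid as well.
\end{thm}

In particular, let $F_\cc f(x):=\int_Af(y)e^{-i\cc x\cdot y}dy$ be the finite Fourier transform on a $C^2$ domain $A$.
Since $F_\cc^*F_\cc$ is a multiple of $S_{A,\cc A}$,
it commutes with an elliptic operator if and only if $A$ is an ellipsoid.

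\begin{rem}\label{rem:sharp}
Ellipticity cannot simply be omitted: if $A$ and $B$ are invariant under the rotations of the $(x_1,x_2)$-plane,
then $S_{A,B}$ commutes with $x_1\partial_2-x_2\partial_1$.
Neither can smoothness, see \S\ref{subsec:intro-examples}.
We do not know whether the conclusion of $(b)$ holds for operators of higher order,
and we do not classify domains with corners.
\end{rem}

The proof has two parts. The first is the following result, in which ellipticity plays no role.

\begin{thm}\label{thm:degree}
Let $A,B$ be $C^2$ domains with admissible weights.
If a differential operator of order $r$ commutes with $S$, then its coefficients are polynomials of degree at most $r$.
\end{thm}

The second part is geometric.
Commutation forces the symbol to vanish to a high order on $\partial A$.
Together with the bound on the degree, this determines the symbol, up to a constant, along each chord of $A$
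whose endpoints have parallel normals.
The result is an identity for the polynomial that defines $\partial A$.
Applied to extremal chords, this identity shows first that $A$ is centrally symmetric and then that $\partial A$ is a quadric.

\subsection{Orthogonal polynomials}\label{subsec:intro-OP}

The approach of \cite{BKP} requires the unperturbed operator $L_0$, whose eigenfunctions are orthogonal polynomials.
The geometric part of our proof shows that this operator is equally rare.

\begin{thm}\label{thm:OP}
Let $A$ be a $C^2$ domain with an admissible weight $\omega$.
Assume that an elliptic operator $D$, of any order, does not raise the degree of polynomials
and is symmetric on polynomials in $L^2(A,\omega)$.
Then $A$ is an ellipsoid.
\end{thm}

For real second order operators in the plane this is contained in the classification of Bakry, Orevkov and Zani \cite{BOZ},
which also covers domains with corners and relies on the theory of plane algebraic curves.

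\subsection{PSWFs on ellipsoids and on matrix balls}\label{subsec:intro-examples}

In Section~\ref{sec:examples} we write down the commuting operator for an arbitrary pair of ellipsoids
and record the Gaussian bounds for its heat kernel.
This direction is a short computation with classical roots.
The operator is a reduction of the quantum Neumann oscillator \cite{Gur},
and related integral equations for ellipsoidal wave functions can be found in \cite{Ar}.
We also show that a commuting elliptic operator exists on the unit ball of the operator norm on $m\times n$ matrices.
We have not seen this example before.

\subsection*{Notation}

We write $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}dx$.
If $D$ has polynomial coefficients, then $\ord D$ is its order and $\deg D$ is the largest degree of its coefficients.
The operator $\widehat D$ is defined by $\widehat{Df}=\widehat D\widehat f$,
that is, by the substitution $x_j\to i\partial_j$, $\partial_j\to i\xi_j$. Thus
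\begin{equation}\label{ord-deg}
\ord\widehat D=\deg D,\qquad \deg\widehat D=\ord D .
\end{equation}
The formal transpose of $D$ is denoted by $D^t$.
A normal is any nonzero vector orthogonal to the tangent hyperplane.

\section{Differential operators commuting with a limiting operator}\label{sec:structure}

No regularity of the boundaries is needed in this section.
We assume only that $A,B$ are nonempty bounded open sets and that $\omega_A$, $\omega_B$ are
integrable, positive and continuous on $A$, $B$.
For a compactly supported distribution $g$ we write $Qg:=k*g$, so that $Sf=Q(\omega_Af)$.

The functions $k$, $Qg$ and $\widehat g$ are entire, and $\widehat{Qg}=\omega_B\widehat g$.
This has two consequences that we will use repeatedly:

(I) If $Qg$ vanishes on a nonempty open subset of $\RR^d$, then $g=0$.

(II) For each $z_0\in\CC^d$ the functions $y\mapsto(\partial^\alpha k)(z_0+y)$ are linearly independent
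on every nonempty open subset of $\RR^d$.

\begin{lem}\label{lem:eigen}
$D$ commutes with $S$ if and only if $D$ maps each eigenspace of $S$ in $L^2(A,\omega_A)$ into itself.
\end{lem}

\begin{proof}
The operator $S$ is compact, self-adjoint and injective. Hence it has a complete system of eigenfunctions $\psi_j$, and they are entire.
The ``only if'' part is now clear.

For the converse, note that \eqref{commute} holds for $f=\psi_j$ and that both sides are continuous in $f$
with respect to the norm $\max_{|\alpha|\le r}\sup_A|\partial^\alpha f|$.
Let $\mathcal X$ be the closed span of the $\psi_j$ in this norm.
For $G\in L^2(B,\omega_B)$ set $f_G(x):=\int e^{ix\cdot\xi}G(\xi)\omega_B(\xi)d\xi$.
The functions $\widehat{\omega_A\psi_j}$ are complete in $L^2(B,\omega_B)$,
because $f_G$ vanishes on $A$ if $G$ is orthogonal to all of them.
Therefore, $\mathcal X$ contains every $f_G$, and hence $e^{ix\cdot\xi}$ for $\xi\in B$.
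Differentiating in $\xi$, we see that it contains $e^{ix\cdot\xi}$ times any polynomial.
So it contains all smooth functions.
\end{proof}

\begin{defn}\label{def:pair}
Two differential operators $D,D'$ with polynomial coefficients form an {\em $\omega$-pair} $(D,D')$ if
\begin{equation}\label{pair}
D'(\omega f)=\omega Df,\quad\forall f\in C^\infty(\RR^d),
\end{equation}
in the sense of distributions on $\RR^d$.
\end{defn}

Identity \eqref{pair} is preserved under taking commutators with linear functions.
It follows that $D$ and $D'$ have the same order and the same principal symbol.
If $\omega$ is the indicator function of $A$, then $D'=D$,
and \eqref{pair} says that integration by parts on $A$ produces no boundary terms.

\begin{thm}\label{thm:structure}
$D$ commutes with $S$ if and only if $D$ has polynomial coefficients and there is an operator $D'$ such that
$(D,D')$ is an $\omega_A$-pair and $(\widehat{D'},\widehat D)$ is an $\omega_B$-pair.
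\end{thm}

\begin{proof}
If $(\widehat{D'},\widehat D)$ is an $\omega_B$-pair, then $DQg=QD'g$ for all compactly supported distributions $g$.
If also $(D,D')$ is an $\omega_A$-pair, we get \eqref{commute} by taking $g=\omega_Af$.

Conversely, assume \eqref{commute}. Let $N$ be the number of multi-indices with $|\alpha|\le r$.

\smallskip
{\em Step 1: The coefficients are entire.}
Fix $x_0\in\CC^d$. By (II) there are $f_1,\dots,f_N\in C_c^\infty(A)$ such that the matrix
$(\partial^\alpha Sf_j(x_0))$ is invertible.
We solve the equations $\sum_\alpha a_\alpha\partial^\alpha Sf_j=SDf_j$ by Cramer's rule.
This gives $\Delta a_\alpha=\Delta_\alpha$ on $A$, where $\Delta,\Delta_\alpha$ are entire and $\Delta(x_0)\ne0$.
The meromorphic function $\Delta_\alpha/\Delta$ is determined by its values on $A$, so it does not depend on $x_0$.
Hence it is entire, and it extends $a_\alpha$.

Now \eqref{commute} with $f\in C_c^\infty(A)$ shows that, for every $x\in\CC^d$,
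$$
\omega_A(y)D_xk(x-y)=D_y^t\big[\omega_A(y)k(x-y)\big]=\sum_{|\alpha|\le r}m_\alpha(y)(\partial^\alpha k)(x-y)
$$
as distributions in $y\in A$. Here the $m_\alpha$ are distributions that do not depend on $x$.
Given $y_0\in\CC^d$, we can choose $x_1,\dots,x_N$ such that the matrix $((\partial^\alpha k)(x_j-y_0))$ is invertible.
Using Cramer's rule as before, we find that $m_\alpha=\omega_Ab_\alpha$ with $b_\alpha$ entire. Thus
\begin{equation}\label{kernel-id}
\sum_{|\alpha|\le r}a_\alpha(x)(\partial^\alpha k)(x-y)=\sum_{|\alpha|\le r}b_\alpha(y)(\partial^\alpha k)(x-y),
\quad x,y\in\CC^d.
\end{equation}

\smallskip
{\em Step 2: The coefficients are polynomials.}
Let $W$ be the space of all families $(a,b)=(a_\alpha,b_\alpha)_{|\alpha|\le r}$ of entire functions that satisfy \eqref{kernel-id}.
By (II), $a=0$ if and only if $b=0$.

Suppose that the derivatives of $b$ of order $\le r$ vanish at $0$.
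Differentiating \eqref{kernel-id} at $y=0$ we get
$\sum_\alpha a_\alpha(x)\partial^{\alpha+\beta}k(x)=0$ for $|\beta|\le r$.
The matrix $(\partial^{\alpha+\beta}k(0))$ is invertible,
since up to invertible diagonal factors it is the Gram matrix of the monomials in $L^2(B,\omega_B)$.
Hence $a=0$ near $0$, and so $(a,b)=0$. Consequently, $\dim W<\infty$.

The space $W$ is translation invariant, so the commuting maps $\partial_1,\dots,\partial_d$ act on it.
It suffices to show that they are nilpotent, that is, that their only joint eigenvalue is $0$.
A joint eigenvector is $e^{\theta\cdot x}$ times a constant family, where $\theta\in\CC^d$.
For such a vector \eqref{kernel-id} provides nonzero polynomials $P,R$ such that
\begin{equation}\label{shift}
\int_B\Phi(\xi-i\theta)P(\xi)\omega_B(\xi)d\xi=\int_B\Phi(\xi)R(\xi)\omega_B(\xi)d\xi
\end{equation}
for $\Phi(\xi)=e^{iz\cdot\xi}$, $z\in\RR^d$.
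By differentiation in $z$, the same holds for $e^{iz\cdot\xi}$ times a polynomial.

Assume $e:=\re\theta\ne0$. The map $\xi\mapsto e\cdot\xi$ takes $\overline B$ and $\overline B-i\theta$
into two disjoint horizontal segments in $\CC$.
By Runge's theorem there are polynomials $\phi_n$ that tend uniformly to $1$ on the first segment and to $0$ on the second.
Taking $\Phi(\xi)=e^{iz\cdot\xi}\phi_n(e\cdot\xi)$ in \eqref{shift} we obtain $R\omega_B=0$, which is false.
So $\theta=i\eta$ with $\eta$ real, and \eqref{shift} says that $R\omega_B$ is the translate of $P\omega_B$ by $\eta$.
Comparing supports we get $\overline B+\eta=\overline B$. Therefore, $\theta=0$.

\smallskip
{\em Step 3: The two pairs.}
Set $D'g:=\sum_\alpha\partial^\alpha(b_\alpha g)$.
By \eqref{kernel-id}, $DQg=QD'g$ for all compactly supported distributions $g$.
On the Fourier side this reads $\widehat D(\omega_B\widehat g)=\omega_B\widehat{D'}\widehat g$.
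The functions $\widehat g$ with $g\in C_c^\infty$ are dense in the Schwartz class,
so $(\widehat{D'},\widehat D)$ is an $\omega_B$-pair.
Finally, \eqref{commute} becomes $Q[D'(\omega_Af)-\omega_ADf]=0$ on $A$.
By (I), $(D,D')$ is an $\omega_A$-pair.
\end{proof}

\section{The symbol near the boundary}\label{sec:boundary}

From now on $A$ is a $C^2$ domain and $\omega$ is an admissible weight on $A$ with exponent $\gamma$.

\subsection{Parabolic order of vanishing}\label{subsec:parabolic}

Fix $x_0\in\partial A$. Let $(t,y)\in\RR\times\RR^{d-1}$ be orthonormal coordinates centered at $x_0$,
with the $t$-axis along the inner normal. Near $x_0$,
$$
A=\{t>\varphi(y)\},\qquad\varphi(y)=q(y)+o(|y|^2),
$$
where $q$ is a quadratic form, possibly degenerate.
We assign to the monomial $t^ay^\alpha\partial_t^b\partial_y^\beta$ the {\em parabolic degree} $2a+|\alpha|-2b-|\beta|$.

\begin{lem}\label{lem:blowup}
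Let $(D,D')$ be an $\omega$-pair of order at most $r$.
Then all monomials of $D$ and $D'$ have parabolic degree $\ge-r$.
If $r\ge1$, the part of $D'$ of parabolic degree $-r$ annihilates $\omega_0:=(t-q(y))_+^\gamma$.
\end{lem}

\begin{proof}
Let $-w$ be the least parabolic degree that occurs in $D$ or $D'$, and let $D_0$, $D_0'$ be the parts of this degree.
As $\eps\to0$, the functions $\eps^{-2\gamma}\omega(\eps^2t,\eps y)$ converge to $\omega^*(x_0)\omega_0$ in $L^1_{\rm loc}$.
Rescaling \eqref{pair}, multiplying by $\eps^{w-2\gamma}$ and passing to the limit, we get
\begin{equation}\label{limit-pair}
D_0'(\omega_0f)=\omega_0D_0f,\quad f\in C^\infty(\RR^d).
\end{equation}
In particular, $D_0'\ne0$, since otherwise $D_0=0$ as well. We have to show that $w\le r$.

The change of variables $(t,y)\mapsto(t-q(y),y)$ preserves both the order and the parabolic degree.
So we may assume that $\omega_0=t_+^\gamma$. Write
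$$
D_0=\sum y^\alpha\partial_y^\beta T_{\alpha\beta},\qquad D_0'=\sum y^\alpha\partial_y^\beta T'_{\alpha\beta},
$$
where $T_{\alpha\beta}$, $T'_{\alpha\beta}$ act in the variable $t$.
Fix $\alpha,\beta$ with $T':=T'_{\alpha\beta}\ne0$ and put $T:=T_{\alpha\beta}$.
Testing \eqref{limit-pair} on products $g(t)h(y)$ gives $T'(t_+^\gamma g)=t_+^\gamma Tg$.
Both $T$ and $T'$ are homogeneous of degree $-n$ in $t$, where $w=2n+|\beta|-|\alpha|$.
Moreover, $\ord T'\le r-|\beta|$.

If $n\le0$, then $w\le|\beta|\le r$.
Let $n\ge1$. Then $T'=\pi(t\partial_t)\partial_t^n$ with a nonzero polynomial $\pi$, and $Tt^j=0$ for $0\le j<n$.
We use the entire family of nonzero distributions $\chi^\lambda:=t_+^\lambda/\Gamma(\lambda+1)$,
which satisfies $\partial_t\chi^\lambda=\chi^{\lambda-1}$ and $t\partial_t\chi^\lambda=\lambda\chi^\lambda$
\cite[\S3.2]{Hor}. We obtain
$$
0=T'\chi^{\gamma+j}=\pi(\gamma+j-n)\chi^{\gamma+j-n},\quad 0\le j<n.
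$$
Thus $\pi$ has at least $n$ zeros. Hence $2n\le\ord T'\le r-|\beta|$, and $w\le r$.

The last claim is trivial if $w<r$. If $w=r\ge1$, it follows from \eqref{limit-pair} with $f=1$, because $D_01=0$.
\end{proof}

We say that a polynomial has {\em parabolic order} $\ge e$ at $x_0$ if all its monomials $t^ay^\alpha$ satisfy $2a+|\alpha|\ge e$.
This property is not affected by linear substitutions $t\to ct$, $y\to Ly+tv$.
Such a polynomial vanishes at $x_0$ to order $\ge e/2$ along every line, and to order $\ge e$ along tangent lines.

\begin{cor}\label{cor:symbol}
Let $(D,D')$ be an $\omega$-pair of order at most $r$, and let $\sigma$ be its symbol of order $r$.
If $\nu$ is a normal at $x_0\in\partial A$, then:

$(a)$ $\nu\cdot\nabla_\xi\sigma(x_0,\xi)=0$ for all $\xi$.

$(b)$ $\sigma(\cdot,\nu)$ has parabolic order $\ge r$ at $x_0$.

$(c)$ The components of $\nabla_\xi\sigma(\cdot,\nu)$ have parabolic order $\ge r-1$ at $x_0$.
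\end{cor}

\begin{proof}
By Lemma~\ref{lem:blowup}, the coefficient of $\partial_t^b\partial_y^\beta$ with $b+|\beta|=r$ has parabolic order $\ge b$.
We use this for $b\ge1$, for $b=r$, and for $b\ge r-1$, respectively.
\end{proof}

\subsection{Order and degree}\label{subsec:degree}

\begin{lem}\label{lem:ord-deg}
If $(D,D')$ is a nonzero $\omega$-pair of order $r$, then its principal symbol has degree at least $r$ in $x$.
\end{lem}

\begin{proof}
Choose $\nu\ne0$ with $\sigma(\cdot,\nu)\not\equiv0$.
Let $t:=\nu\cdot x$ attain its maximum $t_+$ and its minimum $t_-$ on $\overline A$ at $x_+$ and $x_-$.
Then $\nu$ is a normal at both points.
Complete $t$ to affine coordinates $(t,y)$ in which the line through $x_\pm$ is $\{y=0\}$,
and write $\sigma(\cdot,\nu)=\sum_\alpha y^\alpha f_\alpha(t)$.
By Corollary~\ref{cor:symbol}~(b), $f_\alpha$ vanishes to order $\ge(r-|\alpha|)/2$ at both $t_+$ and $t_-$.
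So every nonzero term $y^\alpha f_\alpha$ has degree at least $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $D'$ be as in Theorem~\ref{thm:structure}.
We apply Lemma~\ref{lem:ord-deg} on $B$ to the pair $(\widehat{D'},\widehat D)$.
In view of \eqref{ord-deg},
\begin{equation}\label{deg-bound}
\deg D=\deg D'=\ord\widehat D\le\deg\widehat D=r. \qedhere
\end{equation}
\end{proof}

\section{Elliptic operators of arbitrary order}\label{sec:rigidity}

\subsection{Main result on symbols}

\begin{thm}\label{thm:symbol}
Let $(D,D')$ be an $\omega$-pair of order $r\ge1$.
Assume that its principal symbol $\sigma$ is elliptic in $A$ and has degree at most $r$ in $x$.
Then $A$ is an ellipsoid.
\end{thm}

The proof occupies the next three subsections. It uses the pair only through Corollary~\ref{cor:symbol}.

\subsection{The boundary is algebraic}\label{subsec:algebraic}

\begin{lem}\label{lem:p}
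There is a real polynomial $p$ with the following properties:

$(a)$ $p=0$ on $\partial A$, and $p$ has no zeros in $A$.

$(b)$ $\nabla p\ne0$ on a dense subset of $\partial A$.

$(c)$ The function
\begin{equation}\label{def-Lambda}
\Lambda(x,\xi):=\frac{\nabla_\xi\sigma(x,\xi)\cdot\nabla p(x)}{p(x)}
\end{equation}
is a polynomial, of degree at most $r-1$ in $x$.
\end{lem}

\begin{proof}
Consider the real polynomial
$$
G(x):=\det\Big(\re\int_{\SS^{d-1}}\partial_{\xi_i}\sigma(x,\xi)\,\overline{\partial_{\xi_j}\sigma(x,\xi)}\,d\xi\Big)_{i,j=1}^d .
$$
It vanishes at $x\in\RR^d$ exactly when $\zeta\cdot\nabla_\xi\sigma(x,\cdot)\equiv0$ for some real $\zeta\ne0$.
By Corollary~\ref{cor:symbol}~(a) this happens on $\partial A$.
It does not happen in $A$, since $\zeta\cdot\nabla_\xi\sigma(x,\zeta)=r\sigma(x,\zeta)\ne0$ there.

Let $p_1,\dots,p_m$ be those pairwise non-proportional irreducible real factors of $G$
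that vanish on some nonempty relatively open subset of $\partial A$. Set $p:=p_1\cdots p_m$.
A nonempty relatively open subset of $\partial A$ is covered by the finitely many closed zero sets of the factors of $G$.
Hence it contains a smaller such subset on which some $p_i$ vanishes. This gives (a).

The common real zeros of two coprime polynomials form a set of dimension at most $d-2$.
So if $p_i$ and a polynomial $R$ vanish on the same nonempty relatively open set $U\subset\partial A$, then $p_i$ divides $R$.
As $p$ is square-free, $p_i$ does not divide all the derivatives $\partial_jp$, and (b) follows.

If $p_i=0$ on $U$, then at each point of $U$ the vector $\nabla p_i$ is either a normal or zero.
By Corollary~\ref{cor:symbol}~(a), $\nabla_\xi\sigma\cdot\nabla p_i=0$ on $U$ for every $\xi$.
Hence $p_i$ divides the real and imaginary parts of $\nabla_\xi\sigma\cdot\nabla p_i$.
Since $\nabla p/p=\sum_i\nabla p_i/p_i$, we get (c).
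\end{proof}

\subsection{Chords with parallel normals}\label{subsec:chords}

The next identity is the key to the proof.

\begin{lem}\label{lem:chord}
Let $x_+\ne x_-$ be points of $\partial A$ with a common normal $\nu$, and assume that the line $\ell$ through them meets $A$.
Put $t:=\nu\cdot x$ and $t_\pm:=\nu\cdot x_\pm$. Then $t_+\ne t_-$ and
\begin{equation}\label{chord}
\Lambda(x,\nu)=r\,\sigma(x,\nu)\Big(\frac1{t-t_+}+\frac1{t-t_-}\Big),\quad x\in\ell\setminus\{x_+,x_-\}.
\end{equation}
\end{lem}

\begin{proof}
The restriction of $\sigma(\cdot,\nu)$ to $\ell$ is a polynomial of degree $\le r$. It is nonzero, by ellipticity.
If $t_+=t_-$, then $\ell$ would be tangent at both points,
and by Corollary~\ref{cor:symbol}~(b) this polynomial would have two zeros of order $\ge r$.
Therefore, $t_+\ne t_-$, and we may use $t$ as a parameter on $\ell$.
The polynomial has zeros of order $\ge r/2$ at $t_\pm$. Hence $r=2\kappa$ is even, and both zeros have order $\kappa$.

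We claim that if $n$ is a normal at any point $x_0\in\partial A$ and $n\cdot v=1$, then
\begin{equation}\label{local}
\tau\Lambda(x_0+\tau v,n)-r\sigma(x_0+\tau v,n)=O(\tau^{\kappa+1}),\quad\tau\to0.
\end{equation}
Assume first that $\nabla p(x_0)\ne0$. At $x=x_0+\tau v$ we have
$$
\frac{\nabla p(x)}{p(x)}=\frac n\tau+O(1)
\quad\hbox{and}\quad
\nabla_\xi\sigma(x,n)=O(\tau^\kappa).
$$
The second estimate holds by Corollary~\ref{cor:symbol}~(c), since an integer that is $\ge(r-1)/2$ is $\ge\kappa$.
Now \eqref{local} follows from Euler's identity $n\cdot\nabla_\xi\sigma(x,n)=r\sigma(x,n)$.
The left side of \eqref{local} is a polynomial in $\tau$ whose coefficients depend continuously on $(x_0,n,v)$.
By Lemma~\ref{lem:p}~(b), the claim extends to all $x_0\in\partial A$.

The difference of the two sides of \eqref{chord} is a polynomial in $t$ of degree at most $2\kappa-1$.
Near $t_+$, both $\Lambda-r\sigma/(t-t_+)$ and $\sigma/(t-t_-)$ are $O(|t-t_+|^\kappa)$, the former by \eqref{local}.
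So the difference has a zero of order $\ge\kappa$ at $t_+$, and likewise at $t_-$.
Consequently, it vanishes identically.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:symbol}}

We place the origin at a point where $|p|$ attains its maximum on $\overline A$.
By Lemma~\ref{lem:p}~(a), $0\in A$, $p(0)\ne0$ and $\nabla p(0)=0$. Thus,
\begin{equation}\label{origin}
\Lambda(0,\xi)=0\quad\hbox{and}\quad\sigma(0,\xi)\ne0,\qquad \xi\in\RR^d\setminus\{0\}.
\end{equation}

\smallskip
{\em Step 1: $A$ is symmetric and star-shaped.}
As in the classical study of measures of symmetry, we consider the chord that is divided most unevenly by the origin.
The set
$$
Z:=\{(x,\lambda):\ x\in\partial A,\ \lambda>0,\ -\lambda x\in\partial A\}
$$
is nonempty and compact. Let $\lambda$ attain its maximum on $Z$ at $(x_*,\lambda_*)$.
The normals at $x_*$ and $-\lambda_*x_*$ are parallel.
Otherwise the hypersurfaces $\partial A$ and $-\lambda_*^{-1}\partial A$ would meet transversally at $x_*$,
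and the intersection would persist for slightly larger $\lambda$.

We apply \eqref{chord} to these two points and evaluate at $x=0$.
By \eqref{origin} we get $t_++t_-=0$, that is, $\lambda_*=1$.
Since $(x,\lambda)\in Z$ implies $(-\lambda x,1/\lambda)\in Z$, it follows that $\lambda=1$ on all of $Z$.
Every ray from the origin meets $\partial A$.
We conclude that it does so exactly once and that $\partial A=-\partial A$.

\smallskip
{\em Step 2: $\partial A$ is a quadric.}
Let $x\in\partial A$ and let $\nu$ be a normal at $x$. By Step 1, $\nu$ is also a normal at $-x$.
So Lemma~\ref{lem:chord} gives $\nu\cdot x\ne0$ and
$$
\nabla_\xi\sigma(sx,\nu)\cdot(\nabla\log|p|)(sx)=\frac{2rs}{s^2-1}\,\frac{\sigma(sx,\nu)}{\nu\cdot x},\quad |s|<1.
$$
Denote by $H$ the Hessian matrix of $-\log|p|$ at $0$. Differentiating at $s=0$ we arrive at
\begin{equation}\label{Hessian}
\nabla_\xi\sigma(0,\nu)\cdot Hx=\frac{2r\,\sigma(0,\nu)}{\nu\cdot x}.
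\end{equation}

Let $E(x):=\frac12Hx\cdot x$, and let $x$ be a point of maximum or of minimum of $E$ on $\partial A$.
Then $Hx$ is a multiple of $\nu$, namely,
$$
Hx=\frac{2E(x)}{\nu\cdot x}\,\nu .
$$
We substitute this in \eqref{Hessian} and use Euler's identity. This yields $E(x)\sigma(0,\nu)=\sigma(0,\nu)$, and so $E(x)=1$.
Thus the maximum and the minimum of $E$ on $\partial A$ are both equal to $1$.
Together with Step 1, this shows that $E$ is positive definite and $A=\{E<1\}$.
\qed

\subsection{Proofs of Theorem~\ref{thm:rigid}~(a) and Theorem~\ref{thm:OP}}

Under the hypotheses of Theorem~\ref{thm:rigid}, the operator $D$ belongs to an $\omega_A$-pair by Theorem~\ref{thm:structure},
and $\deg D\le r$ by Theorem~\ref{thm:degree}. So Theorem~\ref{thm:symbol} applies.

Let $D$ be as in Theorem~\ref{thm:OP}.
Applying $D$ to monomials, we see by induction that $a_\alpha$ is a polynomial of degree $\le|\alpha|$.
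The identity $\int(Df)\overline g\,\omega=\int f\,\overline{Dg}\,\omega$ extends from polynomials to all $f,g\in C^\infty(\RR^d)$.
It says that $(D,\overline D^{\,t})$ is an $\omega$-pair, where $\overline D$ has the conjugate coefficients.
Again Theorem~\ref{thm:symbol} applies.
\qed

\section{Second order operators and the frequency domain}\label{sec:second}

Here we prove Theorem~\ref{thm:rigid}~(b).
We do not know in advance that $\widehat D$ is elliptic in $B$, so a separate argument is needed.

By part (a) and an affine change of variables, we may assume that $A$ is the unit ball. Let $p(x):=1-|x|^2$.
By \eqref{deg-bound}, the operator $D'$ from Theorem~\ref{thm:structure} has the form
$$
D'=\sum_{i,j}a_{ij}(x)\partial_i\partial_j+Y(x)\cdot\nabla+V(x),
$$
with coefficients of degree $\le2$. The matrix $a=(a_{ij})$ is real and symmetric.
Changing the sign of $D$ if necessary, we may assume that $a_0:=a(0)$ is positive definite.
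Let $a_2$, $Y_2$, $V_2$ be the quadratic parts of $a$, $Y$, $V$.
Up to sign, the second order symbol of the $\omega_B$-pair $(\widehat{D'},\widehat D)$ is
$$
b(\xi,x):=-a_2(x)\xi\cdot\xi+iY_2(x)\cdot\xi+V_2(x),
$$
where now $\xi$ is the point and $x$ is the covector.

\begin{lem}\label{lem:transport}
There is $\xi_0\in\CC^d$ such that
\begin{equation}\label{transport}
x\cdot\nabla_\xi b(\xi,x)=2|x|^2\,a_0x\cdot(\xi-\xi_0).
\end{equation}
\end{lem}

\begin{proof}
By Corollary~\ref{cor:symbol}~(a), $a(x)x$ vanishes on the unit sphere. So it is $p(x)$ times an affine map.
Comparing the terms of degree $0$ and $1$ we get
\begin{equation}\label{ax}
a(x)x=p(x)\,a_0x,\quad\hbox{and hence}\quad a_2(x)x=-|x|^2a_0x .
\end{equation}

Let $\gamma$ be the exponent of $\omega_A$, and set $D^\sharp g:=\dv(a\nabla g+2\gamma g\,a_0x)$.
From \eqref{ax} we have $a\nabla p_+^\gamma=-2\gamma p_+^\gamma a_0x$ in the sense of distributions. Therefore,
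$$
D^\sharp(p_+^\gamma f)=\dv(p_+^\gamma a\nabla f)=p_+^\gamma\big[\dv(a\nabla f)-2\gamma a_0x\cdot\nabla f\big].
$$
So $D^\sharp$ is the second member of a $p_+^\gamma$-pair.

The difference $D'-D^\sharp$ has order $\le 1$. Its vector field $X$ has degree $\le 2$ and quadratic part $Y_2$.
At a point $x_0$ of the sphere, the part of $D'-D^\sharp$ of parabolic degree $-2$ is $-(X(x_0)\cdot x_0)\partial_t$.
By Lemma~\ref{lem:blowup}, applied to both pairs, it annihilates $\omega_0$.
Hence $X(x)\cdot x$ vanishes on the sphere and is divisible by $p$.
Thus $Y_2(x)\cdot x$ is $|x|^2$ times a linear form.
Together with \eqref{ax} and the invertibility of $a_0$, this gives \eqref{transport}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}~(b)]
Let $\xi_\pm\in\partial B$ be two points with a common normal $x$, such that the numbers $t_\pm:=x\cdot\xi_\pm$ are distinct.
By Corollary~\ref{cor:symbol}~(b), at both points $b(\cdot,x)$ vanishes and its gradient is a multiple of $x$.
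On the line through $\xi_\pm$ we therefore have
\begin{equation}\label{b-chord}
b(\xi,x)=c\,(t-t_+)(t-t_-),\quad t=x\cdot\xi,
\end{equation}
with a constant $c$, and $\nabla_\xi b(\xi_\pm,x)=\pm c(t_+-t_-)x$. Now \eqref{transport} gives
\begin{equation}\label{two-points}
2a_0x\cdot(\xi_\pm-\xi_0)=\pm c(t_+-t_-),
\quad\hbox{and so}\quad
a_0x\cdot(\xi_++\xi_--2\xi_0)=0.
\end{equation}
Such points exist for every $x\ne0$. It follows that $\xi_0$ is real, and we move the origin of the $\xi$-space to $\xi_0$.

Let $h(x):=\max_{\xi\in\overline B}x\cdot\xi$. This is a Lipschitz function.
For almost every $x$, the maximum and minimum points of $x\cdot\xi$ on $\overline B$ are
$\xi_+=\nabla h(x)$ and $\xi_-=(\nabla h)(-x)$.
By \eqref{two-points}, the function $g(x):=h(x)-h(-x)$ satisfies $a_0x\cdot\nabla g=0$ almost everywhere.
By Fubini's theorem and continuity, $g$ is constant along the curves $e^{-\tau a_0}x$.
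These curves tend to $0$ as $\tau\to\infty$. Hence $g=0$.

Thus, for almost every $x$, we have $\xi_-=-\xi_+$ and $t_\pm=\pm h(x)$.
From \eqref{b-chord} and \eqref{two-points} we get $b(0,x)=-ch(x)^2$ and $a_0x\cdot\nabla h(x)=ch(x)$.
Therefore, $a_0x\cdot\nabla(h^2)=-2b(0,x)$. Integrating along the same curves, we obtain
$$
h(x)^2=-2\int_0^\infty b(0,e^{-\tau a_0}x)\,d\tau .
$$
The right side is a quadratic form in $x$.
So the convex hull of $\overline B$ is the closure of an ellipsoid $B_1$.
All points of $\partial B_1$ are extreme, and hence $\partial B_1\subset\partial B$.

It remains to exclude holes. Suppose that $\Gamma:=\partial B\setminus\partial B_1$ is not empty.
It is then a compact $C^2$ hypersurface contained in $B_1$.
For each $x\ne0$ it has a point $\xi'$ with normal $x$, and $|x\cdot\xi'|<h(x)$.
We apply \eqref{two-points} to the three pairs formed from $\xi_+$, $\xi_-$ and $\xi'$.
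This gives $a_0x\cdot\xi_+=0$, that is, $a_0x\cdot\nabla h(x)=0$ for all $x\ne0$.
As above this forces $h=0$, a contradiction. Therefore, $B=B_1$.
\end{proof}

\section{Prolate spheroidal wave functions on ellipsoids and on matrix balls}\label{sec:examples}

\subsection{Arbitrary pairs of ellipsoids}\label{subsec:ellipsoids}

A translation of $A$ or $B$ conjugates $S$ by a translation or by a modulation.
So it suffices to consider centered ellipsoids.
Let $M,N$ be real positive definite matrices, let $\gamma>-1$, and set
\begin{align*}
A&:=\{x: M^{-1}x\cdot x<1\},&\omega_A(x)&:=(1-M^{-1}x\cdot x)^\gamma,\\
B&:=\{\xi: N^{-1}\xi\cdot\xi<1\},&\omega_B(\xi)&:=(1-N^{-1}\xi\cdot\xi)^\gamma.
\end{align*}

\begin{prop}\label{prop:ellipsoids}
In this setting $S$ commutes with the elliptic operator
\begin{equation}\label{def-LMN}
L_{M,N}f:=-\frac1{\omega_A}\dv\big[\omega_A(M-xx^T)\nabla f\big]+(Nx\cdot x)f .
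\end{equation}
The two operators have a common orthonormal basis of eigenfunctions in $L^2(A,\omega_A)$.
\end{prop}

\begin{proof}
The matrix $a:=M-xx^T$ is positive definite in $A$, and $a\nabla\omega_A=-2\gamma\omega_Ax$ in the sense of distributions on $\RR^d$.
Let $\mathcal E:=x\cdot\nabla$. It follows that
\begin{align*}
L_{M,N}&=-\dv(M\nabla)+\mathcal E(\mathcal E+d)+2\gamma\mathcal E+Nx\cdot x,\\
L'_{M,N}&:=-\dv(M\nabla)+\mathcal E(\mathcal E+d)-2\gamma(\mathcal E+d)+Nx\cdot x
\end{align*}
form an $\omega_A$-pair.
Since $\widehat{\mathcal E}=-(\mathcal E+d)$, we have
$\widehat{L_{M,N}}=L'_{N,M}$ and $\widehat{L'_{M,N}}=L_{N,M}$.
So the commutation follows from Theorem~\ref{thm:structure}.
The operator $L_{M,N}$ is symmetric on each of the finite-dimensional eigenspaces of $S$, and this gives the basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ellipsoids} with $\gamma=0$, (a) implies (b) and (c).
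By Theorem~\ref{thm:rigid}, (b) implies (a).
Part (a) of the same theorem, applied to $S_{A,B}$ and to $S_{B,A}$, shows that (c) implies (a).
\end{proof}

\subsection*{Gaussian bounds for the heat kernel}

After a linear change of variables we have $M=I$. Then $L_{I,N}=L_0+Nx\cdot x$,
where $L_0$ is the operator on the unit ball whose eigenfunctions are the orthogonal polynomials for $\omega_A$.
The case $N=\cc^2I$ is the one studied in \cite{BKP}. Let
$$
\rho(x,y):=\arccos\big(x\cdot y+\sqrt{1-|x|^2}\sqrt{1-|y|^2}\big),
$$
and let $V(x,s)$ be the $\omega_A$-measure of the $\rho$-ball with center $x$ and radius $s$.

Two-sided Gaussian bounds for the kernel of $e^{-tL_0}$ are proved in \cite{KPX}.
By \cite[Theorem~2.1]{BKP}, adding a bounded potential $U\ge0$ multiplies this kernel
by a factor between $e^{-t\|U\|_\infty}$ and $1$.
Hence the heat kernel $p_t(x,y)$ of $L_{I,N}$ satisfies
$$
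\frac{c_1e^{-t\|N\|}\exp\big(-\frac{\rho(x,y)^2}{c_2t}\big)}{[V(x,\sqrt t)V(y,\sqrt t)]^{1/2}}
\le p_t(x,y)\le
\frac{c_3\exp\big(-\frac{\rho(x,y)^2}{c_4t}\big)}{[V(x,\sqrt t)V(y,\sqrt t)]^{1/2}},\quad t>0,
$$
with constants depending only on $d$ and $\gamma$.
So the Gaussian bounds of \cite{BKP} extend to every pair of domains in Theorem~\ref{thm:main}.

\subsection{Matrix balls}\label{subsec:matrix}

Products of ellipsoids are obvious examples with corners, since the variables separate.
The following examples have a different origin.
We identify $\RR^{mn}$ with the space of real $m\times n$ matrices,
with the inner product $\operatorname{tr}(X^T\Xi)$ and the corresponding norm $|X|$.
The operator norm is denoted by $\|X\|$.

\begin{prop}\label{prop:matrix}
Let $A:=\{X:\|X\|<1\}$ and $\cc>0$. Define $a(X)\Xi:=\Xi-X\Xi^TX$. Then
$$
D:=-\dv\big(a(X)\nabla\big)+\cc^2|X|^2
$$
is elliptic in $A$ and commutes with $S_{A,\cc A}$.
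\end{prop}

\begin{proof}
The map $a(X)$ is symmetric, and its quadratic form is
$$
|\Xi|^2-\operatorname{tr}\big[(X^T\Xi)^2\big]\ge(1-\|X\|^2)|\Xi|^2 .
$$
So $D$ is elliptic in $A$.
At almost every point $X$ of the boundary of the convex set $A$ there is a unique supporting hyperplane.
Its normal is $uv^T$, where $u,v$ are unit vectors with $Xv=u$ and $X^Tu=v$.
Since $a(X)uv^T=uv^T-Xvu^TX=0$, Green's formula on $A$ has no boundary terms for $D$.
That is, $(D,D)$ is a pair for the indicator function of $A$.

The operator $D$ is real, formally self-adjoint and invariant under $X\mapsto-X$.
Hence $\widehat D$ is real and formally self-adjoint, and it has order two.
So it is of the form $-\dv(b(\Xi)\nabla)+W(\Xi)$.
The quadratic form of $b(\Xi)$ is the part of the symbol of $D$ that is quadratic in $X$, namely,
$\cc^2|X|^2-\operatorname{tr}[(X^T\Xi)^2]$.
Thus $b(\Xi)=\cc^2a(\Xi/\cc)$, and this matrix annihilates the normals of $\cc A$.
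Therefore, $(\widehat D,\widehat D)$ is a pair for the indicator function of $\cc A$, and Theorem~\ref{thm:structure} applies.
\end{proof}

For $n=1$ this is Slepian's operator on the ball.
Without its potential, $D$ belongs to the known family of matrix Jacobi diffusions, which have polynomial eigenfunctions; see \cite{Dou}.
For $m,n\ge2$ the domain is not an ellipsoid, so the smoothness hypothesis in Theorem~\ref{thm:main} cannot be removed.

\end{document}
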